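\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\def\bra#1{\mathinner{\langle{#1}|}}
\def\ket#1{\mathinner{|{#1}\rangle}}
\newcommand{\mm}[1]{\mathbf{#1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathrm{I}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{exm}{Example}

\begin{document}
\begin{frontmatter}

\title{Semicyclic quasilocal conservation laws of the $XXZ$ spin-$1/2$ chain
from one local identity and a random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At odd roots of unity the $XXZ$ chain has a commuting family of quasilocal
charges that break its $U(1)$ symmetry, found by Zadnik, Medenjak and Prosen.
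We give a short, self-contained proof of their result. Conservation and
involution both follow from a single $4\times4$ identity, with no $R$-matrix
and no representation theory. Quasilocality on the whole strip of spectral
parameters, with an explicit rate, and the Hilbert--Schmidt kernel follow from
a gambler's ruin argument.
\end{abstract}

\end{frontmatter}

\section{Introduction}

This paper concerns the periodic Heisenberg $XXZ$ spin-$1/2$ chain at
anisotropy $\Delta=\cos\eta$, where $q=e^{\ii\eta}$ is a root of unity. At
these points the chain has quasilocal conserved charges that control its spin
transport \cite{pro,pereira,review}. Zadnik, Medenjak and Prosen \cite{zmp}
found a further family $X_n(\varphi)$ when the order $m$ of $q$ is odd. These
operators commute with the Hamiltonian and with each other, change the
magnetization, are quasilocal in a vertical strip of the $\varphi$-plane, and
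have an explicit Hilbert--Schmidt kernel.

The derivation in Ref.~\cite{zmp} has three ingredients. Conservation comes
from the Yang--Baxter equation and the semicyclic representations of
$U_q(\mathfrak{sl}_2)$. Involution is inferred from results of Arnaudon and
Korff on intertwiners at roots of unity (see Ref.~\cite{korff} for this
theory). Quasilocality and the kernel are adapted from Ref.~\cite{pro}, where
an auxiliary transfer matrix is symmetrized, its spectrum is bounded with the
help of a Toeplitz matrix, and its resolvent is computed. Later work on these
charges and on their Onsager algebra also proceeds through Yang--Baxter
relations \cite{mlp,miao,vmy}.

We prove all of these properties directly. The algebraic input is Sutherland's
divergence relation \cite{sutherland}, checked entry by entry. Its use for
conservation is standard; see Refs.~\cite{pro,fendley}. Our main observation is
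that, together with a dimension count, it also gives involution, so the theory
of intertwiners is not needed. The count borrows two ideas from the algebraic
Bethe ansatz \cite{kbi} and from Tarasov's work \cite{tarasov85,tarasov93}: a
monodromy matrix is governed by its vacuum eigenvalues, and at a root of unity
one must also match central $m$-th powers. On the analytic side, the walk
picture and, up to a rescaling, the recursion for the norms are Prosen's
\cite{pro}. We treat the recursion as a ruin problem, in which one sine
function gives the decay and another gives the kernel. No result of these
papers is used as an input.

The second section defines the transfer operators and proves that they are
conserved and commute. The third section constructs the charges, states the
theorem and completes its proof. Section 4 gives a short application.

\section{The model and its transfer operators}

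\subsection{Anisotropic Heisenberg model and the semicyclic Lax operator}

Throughout, $m\ge3$ is odd and $q=e^{\ii\eta}$ is a primitive $m$-th root of
unity. Put $s_k=\sin k\eta$, $c_k=\cos k\eta$ and $\Delta=c_1$. Then $s_m=0$,
and $s_k^2\ge\sin^2(\pi/m)$ for $0<k<m$. On a ring of $n\ge2$ spins, let
\begin{align}
H=\sum_{j=1}^{n}h_{j,j+1},\qquad
h=2\sigma^+\otimes\sigma^-+2\sigma^-\otimes\sigma^+
+\Delta\,\sigma^z\otimes\sigma^z,
\end{align}
and let $M^z=\sum_j\sigma^z_j$. The auxiliary space $\CC^m$ has the basis
$\ket0,\dots,\ket{m-1}$. For $\varphi,\beta\in\CC$ the Lax operator is
\begin{align}
\mm L(\varphi,\beta)=\begin{pmatrix}\mm a&\mm b\\ \mm c&\mm d\end{pmatrix},
\label{lax}
\end{align}
with entries
\begin{align*}
\mm a&=\sum_{k=0}^{m-1}\sin(\varphi-k\eta)\ket k\bra k,&
\mm b&=\sum_{k=1}^{m-1}s_k\ket k\bra{k-1}+\beta s_1\ket0\bra{m-1},\\
\mm d&=\sum_{k=0}^{m-1}\sin(\varphi+k\eta)\ket k\bra k,&
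\mm c&=-\sum_{k=1}^{m-2}s_k\ket k\bra{k+1}.
\end{align*}
This is the Lax operator of the representation $\mathcal V_2(0,0,\beta)$ in
Ref.~\cite{zmp}. The other two representations used there reduce to it
(Example~\ref{others}). In a tensor product of such $2\times2$ matrices, the
entries are multiplied as auxiliary operators, in the order written. The
transfer operator is the auxiliary trace
\begin{align}
V_n(\varphi,\beta)=\tr_{\rm a}\,\mm L(\varphi,\beta)^{\otimes n}.
\end{align}

\subsection{The divergence relation}

Let $\mm T(u)=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ have
operator entries, and let a dot denote the derivative in the spectral
parameter. The \emph{divergence relation} is
\begin{align}
[h,\mm T\otimes\mm T]=2s_1\,(\mm T\otimes\dot{\mm T}-\dot{\mm T}\otimes\mm T).
\label{div}
\end{align}
The matrix $(h-\Delta)/2$ vanishes outside its central block
$\left(\begin{smallmatrix}-\Delta&1\\1&-\Delta\end{smallmatrix}\right)$. With
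the abbreviation $\{P,Q\}=s_1(P\dot Q-\dot PQ)$, relation \eqref{div}
therefore reads
\begin{multline}
\begin{pmatrix}
0&\Delta AB-BA&\Delta BA-AB&0\\
CA-\Delta AC&CB-BC&DA-AD&DB-\Delta BD\\
AC-\Delta CA&AD-DA&BC-CB&BD-\Delta DB\\
0&\Delta CD-DC&\Delta DC-CD&0
\end{pmatrix}\\
=\begin{pmatrix}
\{A,A\}&\{A,B\}&\{B,A\}&\{B,B\}\\
\{A,C\}&\{A,D\}&\{B,C\}&\{B,D\}\\
\{C,A\}&\{C,B\}&\{D,A\}&\{D,B\}\\
\{C,C\}&\{C,D\}&\{D,C\}&\{D,D\}
\end{pmatrix}.\label{entries}
\end{multline}

\begin{lemma}\label{local}
The Lax operator \eqref{lax} satisfies \eqref{div}.
\end{lemma}

\begin{proof}
The four corner entries and the entries $(2,3)$, $(3,2)$ vanish on both sides,
because $\mm a,\mm d$ are diagonal and $\dot{\mm b}=\dot{\mm c}=0$. The entries
$(2,2)$ and $(3,3)$ follow from
\begin{align}
(\mm{cb}-\mm{bc})\ket k=-s_k(s_{k+1}-s_{k-1})\ket k
=-s_1s_{2k}\ket k=\{\mm a,\mm d\}\ket k.\label{comm}
\end{align}
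Here $\beta$ drops out since $\mm c\ket0=0$ and $\bra{m-1}\mm c=0$. Next,
$\mm b$ raises $k$ by one modulo $m$, $\mm c$ lowers it by one, and $q^m=1$.
Hence
\begin{align}
\begin{aligned}
\mm a(\varphi)\,\mm b&=\mm b\,\mm a(\varphi-\eta),&
\mm d(\varphi)\,\mm b&=\mm b\,\mm d(\varphi+\eta),\\
\mm a(\varphi)\,\mm c&=\mm c\,\mm a(\varphi+\eta),&
\mm d(\varphi)\,\mm c&=\mm c\,\mm d(\varphi-\eta).
\end{aligned}\label{shift}
\end{align}
We have $\mm a(\varphi\pm\eta)=\Delta\mm a\pm s_1\dot{\mm a}$, and likewise for
$\mm d$. So each of the eight remaining entries is one of the rules
\eqref{shift}, at $\varphi$ or at $\varphi\pm\eta$. For instance, $(1,2)$ says
$\mm a(\varphi+\eta)\mm b=\mm b\,\mm a(\varphi)$ and $(1,3)$ says
$\mm a(\varphi)\mm b=\mm b\,\mm a(\varphi-\eta)$.
\end{proof}

\begin{proposition}\label{cons}
$[H,V_n(\varphi,\beta)]=0$ for all $\varphi,\beta\in\CC$.
\end{proposition}

\begin{proof}
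Let $V^{(j)}$ be $V_n$ with $\dot{\mm L}$ in place of $\mm L$ at site $j$. By
Lemma~\ref{local} and cyclicity of the trace,
$[h_{j,j+1},V_n]=2s_1(V^{(j+1)}-V^{(j)})$ for all $j$ modulo $n$. The sum over
$j$ is zero.
\end{proof}

\subsection{Involution}

\begin{proposition}\label{invol}
$[V_n(\varphi,\beta),V_n(\varphi',\beta')]=0$ for all
$\varphi,\varphi',\beta,\beta'\in\CC$.
\end{proposition}

\begin{proof}
On $W=\CC^m\otimes\CC^m$, with subscripts labelling the two factors, form the
products of $2\times2$ matrices
\begin{align*}
\mm T^{(1)}(u)&=\mm L_1(\varphi+u,\beta)\,\mm L_2(\varphi'+u,\beta'),\\
\mm T^{(2)}(u)&=\mm L_1(\varphi'+u,\beta')\,\mm L_2(\varphi+u,\beta).
\end{align*}
The two orders of the product of transfer operators are
$\tr_W\mm T^{(i)}(0)^{\otimes n}$, $i=1,2$. By continuity, it suffices to show
that the entries of $\mm T^{(1)}$ and $\mm T^{(2)}$ are simultaneously similar
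for a dense set of $(\varphi,\varphi')$. We do so by finding an invariant
subspace of $W\oplus W$ that projects bijectively onto both summands.

Let $\mm T=\mm T^{(1)}\oplus\mm T^{(2)}$, with entries $A,B,C,D$. The right
side of \eqref{div} is $2s_1(\partial_v-\partial_u)\,\mm T(u)\otimes\mm T(v)$
at $v=u$. Thus both sides obey the Leibniz rule, and $\mm T$ inherits
\eqref{div} from its factors. Since $\mm c\ket0=0$, the vector
$\Omega=\ket{0,0}\oplus\ket{0,0}$ satisfies
\begin{align}
C\Omega=0,\qquad A\Omega=D\Omega=\sin(\varphi+u)\sin(\varphi'+u)\,\Omega .
\label{vac}
\end{align}
Put $\mm K=\sum_kq^k\ket k\bra k$, and let $\mm b'$ be $\mm b$ at $\beta'$.
Then $2\ii B(u)=e^{\ii u}B_+-e^{-\ii u}B_-$, where on the first summand
\begin{align}
B_\pm=e^{\pm\ii\varphi}\,\mm K^{\mp1}\otimes\mm b'
+e^{\pm\ii\varphi'}\,\mm b\otimes\mm K^{\pm1}.\label{bpm}
\end{align}
On the second summand, $(\varphi,\beta)$ and $(\varphi',\beta')$ are exchanged.
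Entry $(1,4)$ of \eqref{entries} says that $B_+$ and $B_-$ commute. Define
\begin{align*}
\Gamma=\operatorname{span}\{B_+^jB_-^k\,\Omega\;:\;j,k\ge0\}.
\end{align*}

\emph{Step 1: $\Gamma$ is invariant under $A,B,C,D$.} For $B$ and $\dot B$ this
is clear. Six entries of \eqref{entries} read
\begin{align*}
AB&=\Delta BA-\{B,A\},&\{A,B\}&=\Delta AB-BA,\\
DB&=\Delta BD+\{B,D\},&\{D,B\}&=BD-\Delta DB,\\
CB&=BC+\{A,D\},&\{C,B\}&=AD-DA.
\end{align*}
Take $P=A$, $D$, $C$ in this order. Suppose that $\psi\in\Gamma$ has
$P(u)\psi\in\Gamma$ for all $u$, and hence also $\dot P(u)\psi\in\Gamma$. The
line for $P$ shows that $PB\psi$ and $(P\dot B-\dot PB)\psi$ lie in $\Gamma$.
Adding the derivative of the first vector to the second gives
$P\dot B\psi\in\Gamma$. As $B_\pm=e^{\mp\ii u}(\dot B\pm\ii B)$, the vectors
$B_\pm\psi$ have the same property as $\psi$. By \eqref{vac}, $\Omega$ has it,
and so all of $\Gamma$ does.

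\emph{Step 2: $\dim\Gamma\le m^2$.} Since $\mm{Kb}=q\,\mm{bK}$, the two terms
$U,U'$ of \eqref{bpm} satisfy $UU'=q^{\mp2}U'U$. As $m$ is odd, $q^2$ is a
primitive $m$-th root of unity. The intermediate Gaussian binomial coefficients
then vanish, so $(U+U')^m=U^m+U'^m$. Now $\mm K^m=1$ and $\mm b^m=\kappa\beta$
with $\kappa=s_1\prod_{k=1}^{m-1}s_k$, whence
\begin{align*}
B_\pm^m=\kappa\,(e^{\pm\ii m\varphi}\beta'+e^{\pm\ii m\varphi'}\beta).
\end{align*}
This scalar is the same on both summands. So the vectors with $0\le j,k<m$
span $\Gamma$.

\emph{Step 3: generically, $\Gamma$ projects onto both summands.} Let
$e^{\ii\varphi}\to\infty$ in \eqref{bpm}. For $0\le j,k<m$, the vector
$e^{-\ii j\varphi}B_+^jB_-^k\ket{0,0}$ tends to a nonzero multiple of
$\ket{k,j}$. The determinant of these $m^2$ vectors is thus an entire function
of $(\varphi,\varphi')$ that is not identically zero. The same holds on the
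second summand, with $e^{\ii\varphi'}\to\infty$.

On the dense set where neither determinant vanishes, both projections
$\Gamma\to W$ are onto, and therefore bijective by Step 2. By Step 1, both
$\mm T^{(1)}$ and $\mm T^{(2)}$ are then similar to the restriction of $\mm T$
to $\Gamma$.
\end{proof}

\section{Quasilocal conserved quantities}

\subsection{Construction}

For operators on $r$ spins we use the product $(Y,Z)=2^{-r}\tr(Y^\dagger Z)$
and its norm $\|\cdot\|$. We write $\mathcal S$ for the cyclic shift of
operators on the ring. The following notion is that of Refs.~\cite{pro,zmp}.

\begin{defin}
A sequence $Y_n=\sum_{r\le n}\sum_{x=0}^{n-1}
\mathcal S^x(y_r\otimes\one^{\otimes(n-r)})$, with $r$-site densities $y_r$
independent of $n$, is \emph{quasilocal} if $\|y_r\|$ decays exponentially
in $r$.
\end{defin}

For $\sin\varphi\ne0$, the charges of Ref.~\cite{zmp} are
\begin{align}
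X_n(\varphi)=\frac{\partial_\beta V_n(\varphi,\beta)|_{\beta=0}}
{s_1^2\,\sin^{n-2}\varphi}.
\end{align}
Let $\mathcal D_m=\{\varphi\in\CC:|\Re\varphi-\frac\pi2|<\frac\pi{2m}\}$.

\begin{theorem}
Let $q$ be a primitive root of unity of odd order $m\ge3$.
\begin{enumerate}
\item[(i)] $[H,X_n(\varphi)]=0$ and $[X_n(\varphi),X_n(\varphi')]=0$.
\item[(ii)] $[M^z,X_n(\varphi)]=2m\,X_n(\varphi)$, and with the densities
\eqref{dens} below,
\begin{align}
X_n(\varphi)=\sum_{r=2}^n\sum_{x=0}^{n-1}
\mathcal S^x\big(q_r(\varphi)\otimes\one^{\otimes(n-r)}\big).\label{sum}
\end{align}
\item[(iii)] For $\varphi\in\mathcal D_m$, the sequence $X_n(\varphi)$ is
quasilocal: $\|q_r(\varphi)\|^2\le\frac14\lambda^{r-2}$, where
\begin{align*}
\lambda=1-\frac{\sin^2(\pi/m)}{|\sin\varphi|^2}
\Big(\cos(2\Re\varphi-\pi)-\cos\frac\pi m\Big)\in(0,1).
\end{align*}
\item[(iv)] For $\varphi,\varphi'\in\mathcal D_m$,
\begin{align}
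K(\varphi,\varphi'):=\lim_{n\to\infty}
\frac{(X_n(\bar\varphi),X_n(\varphi'))}{n}
=\frac{\sin\varphi\,\sin\varphi'\,\sin(\varphi+\varphi')}
{2\sin^2\!\eta\;\sin m(\varphi+\varphi')},\label{kernel}
\end{align}
extended by continuity to $\varphi+\varphi'=\pi$.
\end{enumerate}
\end{theorem}

Since $K(\bar\varphi,\varphi)>0$ on $\mathcal D_m$, the charge $X_n(\varphi)$
is nonzero for large $n$. By (ii), it then does not commute with $M^z$.

Part (i) follows by differentiating Propositions~\ref{cons} and~\ref{invol} in
$\beta$ and $\beta'$. For (ii), define $r$-site operators
$G_r(k)=G_r(k;\varphi)$, $0\le k\le m$, as follows. Set $G_0(k)=\delta_{k0}$,
set $G_r(0)=G_r(m)=0$ for $r\ge1$, and for $0<k<m$ set
\begin{multline}
G_{r+1}(k)=(c_k\one-s_k\cot\varphi\;\sigma^z)\otimes G_r(k)\\
+\frac{s_k}{\sin\varphi}\,
\big(\sigma^+\otimes G_r(k-1)-\sigma^-\otimes G_r(k+1)\big).\label{walk}
\end{multline}
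Thus $G_r(k)$ is a sum over walks that start at $k$, avoid $m$, and first reach
$0$ at time $r$. The coefficients in \eqref{walk} are those of row $k$ of
$\mm L_0=\mm L(\varphi,0)/\sin\varphi$, while $\bra0\mm L_0=\one\bra0$.
Induction on $N$ gives
\begin{align*}
\bra k\mm L_0^{\otimes N}\ket0=\sum_{r=0}^NG_r(k)\otimes\one^{\otimes(N-r)},
\qquad 0\le k<m.
\end{align*}
Since $\partial_\beta\mm L=s_1\sigma^+\ket0\bra{m-1}$, the product rule now
gives \eqref{sum} with
\begin{align}
q_r=\frac{\sin\varphi}{s_1}\,\sigma^+\otimes G_{r-1}(m-1)
=\sigma^+\otimes\bra{m-1}\mm L_0^{\otimes(r-2)}\ket1\otimes\sigma^+ .
\label{dens}
\end{align}
The second form, which is that of Ref.~\cite{zmp}, holds because every walk
ends with the step $1\to0$, of weight $s_1\sigma^+/\sin\varphi$. Finally,
\eqref{walk} gives $[M^z,G_r(k)]=2kG_r(k)$ by induction. This proves (ii).

\subsection{Decay of the densities}

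The matrices $\one,\sigma^z,\sigma^+,\sigma^-$ are orthogonal, with squared
norms $1,1,\frac12,\frac12$. Put
\begin{align*}
g_r(k)=\big(G_r(k;\bar\varphi),G_r(k;\varphi')\big),\qquad
w_k=\frac{s_k^2}{2\sin\varphi\sin\varphi'},\qquad
\theta=\varphi+\varphi'-\pi.
\end{align*}
Then $c_k^2+s_k^2\cot\varphi\cot\varphi'=1-2w_k\cos\theta$. So \eqref{walk} and
\eqref{dens} give, for $0<k<m$,
\begin{align}
g_{r+1}(k)&=(1-2w_k\cos\theta)\,g_r(k)+w_k\big(g_r(k-1)+g_r(k+1)\big),
\label{rec}\\
\big(q_r(\bar\varphi),q_r(\varphi')\big)&=\frac{g_{r-1}(m-1)}{4w_1}.\label{qq}
\end{align}

To prove (iii), use the pair $(\bar\varphi,\varphi)$ in place of
$(\varphi,\varphi')$. Now $g_r(k)=\|G_r(k)\|^2$, all coefficients in
\eqref{rec} are nonnegative, and $\theta=2\Re\varphi-\pi$ satisfies
$|\theta|<\pi/m$. Substituting $f(k)=\sin(\pi k/m)/\sin(\pi/m)$ for $g_r(k)$ on
the right of \eqref{rec} produces the positive number
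\begin{align*}
\Big[1-2w_k\Big(\cos\theta-\cos\frac\pi m\Big)\Big]f(k)\le\lambda f(k).
\end{align*}
In particular $0<\lambda<1$. Since $g_1(k)=w_1\delta_{k1}\le w_1f(k)$,
induction gives
\begin{align}
\|G_r(k)\|^2\le w_1\lambda^{r-1}f(k),\qquad r\ge1.\label{decay}
\end{align}
As $f(m-1)=1$, part (iii) follows from \eqref{qq}.

\subsection{The Hilbert--Schmidt kernel}

Let $\varphi,\varphi'\in\mathcal D_m$. By \eqref{decay} and the Cauchy--Schwarz
inequality, the series $F(k)=\sum_{r\ge0}g_r(k)$ converges. Sum \eqref{rec}
over $r$ and divide by $w_k$. The weights disappear, leaving
\begin{align*}
F(k-1)+F(k+1)=2\cos\theta\;F(k),\qquad F(0)=1,\quad F(m)=0.
\end{align*}
Starting from $k=m$, we find $F(m-j)=F(m-1)\sin j\theta/\sin\theta$, where the
ratio means $j$ if $\theta=0$. Taking $j=m$ gives
$F(m-1)=\sin\theta/\sin m\theta$. Hence, by \eqref{qq},
\begin{align}
\sum_{r\ge2}\big(q_r(\bar\varphi),q_r(\varphi')\big)
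=\frac{\sin\varphi\sin\varphi'}{2s_1^2}\,\frac{\sin\theta}{\sin m\theta}.
\label{series}
\end{align}
Since $m$ is odd, this is the right side of \eqref{kernel}.

It remains to pass to the ring. Split \eqref{sum} as $X_n=X_n^<+X_n^>$
according to $r\le n/2$ or $r>n/2$. By (iii),
$\|X_n^>\|\le n\sum_{r>n/2}\|q_r\|\to0$. Of two distinct arcs of at most $n/2$
sites, one has an endpoint outside the other. At that site one density carries
$\sigma^+$ and the other carries $\one$, so the two are orthogonal. Therefore
\begin{align*}
\big(X_n^<(\bar\varphi),X_n^<(\varphi')\big)
=n\sum_{r\le n/2}\big(q_r(\bar\varphi),q_r(\varphi')\big).
\end{align*}
In particular $\|X_n^<\|=O(\sqrt n)$, so the terms involving $X_n^>$ do not
contribute to the limit \eqref{kernel}. Together with \eqref{series}, this
proves (iv) and completes the proof of the theorem.\qed

\begin{exm}
At $\varphi=\varphi'=\pi/2$, Eq.~\eqref{rec} describes a symmetric random walk
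that pauses at $k$ with probability $c_k^2$. Then $F(m-1)=1/m$ is the classical
ruin probability, and $K=1/(2ms_1^2)$. For $m=n=3$ we have $X_3=3q_3$ and
$\|X_3\|^2=27/32>2/3=3K$. So the inequality $\|X_n\|^2\le nK$ stated in
Ref.~\cite{zmp} can fail on short rings, where long densities overlap. The
limit \eqref{kernel} is not affected.
\end{exm}

\begin{exm}\label{others}
Ref.~\cite{zmp} also uses the representations $\mathcal V_3(0,\gamma)$ and
$\mathcal V_1(0,\alpha,0)$. Their Lax operators are $\sigma^x\mm L\sigma^x$ and
the full transpose of $\mm L$, with $\beta$ renamed. The first conjugates $V_n$
by the spin flip $\Pi=(\sigma^x)^{\otimes n}$. The second transposes $V_n$ and
reflects the ring. Both operations preserve $H$, commutativity and scalar
products, so the theorem carries over, with $-2m$ in (ii).

The two resulting families coincide. Indeed, at zero coupling the blocks of the
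two Lax operators on $\ket1,\dots,\ket{m-1}$ are conjugate under
$\ket k\mapsto(-1)^ks_k\ket{m-k}$. This map exchanges $\ket1$ and $\ket{m-1}$
up to the common factor $-s_1$, so the densities agree.

For even $n$, conjugation by $\sigma^z$ on every second site turns $H(\Delta)$
into $-H(-\Delta)$. This yields the corresponding charges at anisotropy
$-\Delta$.
\end{exm}

\section{Applications}

As proposed in Ref.~\cite{zmp}, the charges can be inserted into the
Mazur--Suzuki bound \cite{mazur,suzuki} for observables that break $U(1)$. We
record the simplest case. Let
$O=\sum_x\mathcal S^x\big((\sigma^x)^{\otimes m}\otimes\one^{\otimes(n-m)}\big)$.
Its time average $\overline O$ is its orthogonal projection onto the operators
that commute with $H$. By (ii), the charges $X_n=X_n(\pi/2)$ and $\Pi X_n\Pi$
are orthogonal, and they have the same overlap with $O$. The arc argument above
and $q_m=s_2\cdots s_{m-1}(\sigma^+)^{\otimes m}$ give
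$(O,X_n)/n\to2^{-m}s_2\cdots s_{m-1}$. Since $|s_1\cdots s_{m-1}|=2^{1-m}m$,
Bessel's inequality yields
\begin{align}
\liminf_{n\to\infty}\frac{\|\overline O\|^2}{n}
\ge\lim_{n\to\infty}\frac{2\,|(O,X_n)|^2}{n\,\|X_n\|^2}=\frac{m^3}{16^{\,m-1}}.
\end{align}

\section{Conclusion}

The properties of the semicyclic charges rest on two elementary facts about the
Lax operator. It satisfies the divergence relation, which gives conservation by
telescoping and involution by a dimension count. At zero coupling it also has
an absorbing auxiliary state, which turns the norms of the densities into
first-passage weights of a walk on $\{0,\dots,m\}$. The strip $\mathcal D_m$ is
the range in which $\sin(\pi k/m)$ is a strict supersolution for that walk, and
the kernel is proportional to its total ruin weight.

\end{document}
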